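\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Stationary distributions of a particle system with mean-field interaction:\\
Exact conditions for, and rate of, convergence to a traveling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ particles on the line jumps to the right at a rate that decreases with its quantile among all the particles. Jump sizes are independent copies of $Z>0$. Stolyar proved that the re-centered stationary state converges to a traveling wave as $n\to\infty$, provided $\E Z^{2+\chi}<\infty$ for some $\chi>0$ and $Z$ has a density locally bounded away from zero. We obtain the following. (a) Convergence in the Wasserstein distance $W_1$ holds if and only if $\E Z^2<\infty$ and $Z$ is non-arithmetic. Throughout this range we give upper and lower bounds on the expected distance, which match up to the error with which the jump rates approximate their limit. (b) We find the limit of the median-centered stationary state for every law of $Z$. For non-arithmetic $Z$ with finite mean it is the unique traveling wave, and for infinite mean there is neither a wave nor a stationary state. (c) We prove moment bounds of all orders, uniform in $n$, under optimal conditions.
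\end{abstract}

\section{Introduction}

In the system studied here, $n$ particles advance along the real line by independent jumps distributed as $Z>0$. The particles interact only through their ranks: the further ahead a particle is in the order, the less often it jumps. We ask what the cloud of particles looks like in steady state when $n$ is large.

The system was proposed in \cite{GMP,GSS} to describe the local clocks of processors in a parallel simulation. For large $n$ and bounded time, the empirical distribution of the particles follows a deterministic mean-field model; this was shown in \cite{GMP} and, more generally, in \cite{St2}. The long-time behavior of mean-field models is the subject of \cite{GSS,St1}. Paper \cite{GSS} found that the $L_1$-distance between two of them decreases. Paper \cite{St1} constructed a traveling wave when $\E Z^2<\infty$, and obtained its uniqueness when, in addition, $Z$ has a density bounded away from zero on compact subsets of $[0,\infty)$. Conjecture~7.1 of \cite{St1} asserts that the stationary distributions concentrate on this wave as $n\to\infty$. The main theorem of \cite{St2}, which is the closest earlier result, proves this under the density condition and the stronger moment condition $\E Z^{2+\chi}<\infty$, $\chi>0$. It gives no rate.

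The wave has also been studied by other means. Its equation belongs to the class of nonlinear convolution equations considered by Diekmann and Kaper \cite{DK}. For a jump rate linear in the quantile, Jonckheere and Shneer \cite{JS} describe the wave through a branching random walk; in relating it to the finite system they take stationary propagation of chaos as a hypothesis. Our statements about the wave alone therefore overlap with these works. For related models see \cite{BRT,BBI}, where the rate depends on the distance to the center of mass, and \cite{Rey}, on stationary distributions of rank-based diffusions.

We prove three results.
\begin{description}
\item[(a)] If $\E Z^2<\infty$ and $Z$ is non-arithmetic, the mean-centered stationary state converges to the wave in $W_1$, and we find the order of the expected distance (Theorem~\ref{th-rate}). This proves the conjectured limit under the original moment condition, and with no density. Neither of the two remaining assumptions can be dropped.
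\item[(b)] We identify the limit of the median-centered stationary state for every law of $Z$ (Theorem~\ref{th-limit}). Here the threshold is the first moment, not the second.
\item[(c)] For each $p>0$, the $p$-th moment of the stationary state is bounded uniformly in $n$ if $\E Z^{p+1}<\infty$ (Theorem~\ref{th-moment}). The bound holds for more general functions than powers, and both (a) and (b) use this.
\end{description}

Several ideas are borrowed. The $L_1$-contraction is from \cite{GSS}, and the drift behind (c) is the ``egalitarian trend'' of \cite{St2}. Combining $L_1$-contraction with an invariance principle is classical for conservation laws \cite{OR}, as are weighted $L_1$-estimates \cite{Kru}. The proof of (a) has the two-part form (drift and overlap) of Harris' ergodic theorem. The only outside results we need, beyond textbook facts, are Blackwell's renewal theorem and an inequality of Burkholder.

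\subsection{Outline of the rest of the paper}

Sections~\ref{sec-model} and~\ref{sec-notation} set up the model and the notation, and Section~\ref{sec-results} states the theorems. Theorem~\ref{th-moment} is proved in Section~\ref{sec-moment}. Section~\ref{sec-mfm} collects properties of mean-field models. Theorems~\ref{th-limit} and~\ref{th-rate} are proved in Sections~\ref{sec-limit} and~\ref{sec-rate}. Section~\ref{sec-discuss} says what remains open.

\section{The model and main results}
\label{sec-model}

We use the model of \cite{St2}. Every particle carries an independent Poisson clock of rate $1$. When its clock rings, the $\ell$-th particle from the left jumps with probability $\eta_n(\ell/n)$, ties being broken at random. Jump sizes are i.i.d.\ copies of $Z>0$, with law $J$. Equivalently, the ordered vector $x_1\le\dots\le x_n$ evolves as follows: for each $\ell$, at rate $\eta_n(\ell/n)$, a copy of $Z$ is added to $x_\ell$ and the vector is sorted.

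The function $\eta_n:[0,1]\to[0,1]$ is non-increasing and constant on each $((\ell-1)/n,\ell/n]$. We assume
\[
\delta_n\doteq\sup_\nu|\eta_n(\nu)-\eta(\nu)|\to0,
\]
where $\eta$ is continuous and strictly decreasing, with $\eta(0)=1$ and $\eta(1)=0$. Put
\[
H(y)=\int_0^y\eta,\qquad H_n(y)=\int_0^y\eta_n,\qquad v=H(1),\qquad v_n=H_n(1),\qquad \gamma=H(1/2)-v/2>0 .
\]
Fix $\bar n\ge2$ such that $\delta_n\le\gamma$ for $n\ge\bar n$. For such $n$ we have $v_n\ge v/2$ and $H_n(1/2)-v_n/2\ge\gamma/2$. \emph{Whenever $\E Z<\infty$, we scale space so that $\E Z=1$.} The law $J$ is \emph{arithmetic} if it is carried by $d\Z$ for some $d>0$; the largest such $d$ is its \emph{span}.

Let $f^n_t(x)$ be the fraction of particles in $(-\infty,x]$ at time $t$. A \emph{mean-field model} is a family of distribution functions $f_t$, $t\ge0$, solving (in integrated form, for each $x$)
\begin{equation}\label{eq-mfm}
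\partial_tf_t(x)=-\E\big[H(f_t(x))-H(f_t(x-Z))\big].
\end{equation}
This is the equation of \cite{St1,St2}, because the expectation equals $\int_0^1\eta(\nu)\pr\{f_t^{-1}(\nu)\le x<f_t^{-1}(\nu)+Z\}\,d\nu$. A distribution function $\phi$ is a \emph{traveling wave shape} (TWS) if $\phi(x-ct)$ is a mean-field model for some $c$.

\medskip\noindent
\textbf{Informal statement of Theorem~\ref{th-rate}.} \emph{If $\E Z^2<\infty$ and $J$ is non-arithmetic, the stationary state is about as close to the TWS in $W_1$ as the empirical distribution of $n$ independent size-biased jumps is to its own limit.}

\medskip\noindent
\textbf{Informal statement of Theorem~\ref{th-limit}.} \emph{A TWS exists exactly when $\E Z<\infty$, and it is then unique. The stationary state converges to it or, for arithmetic $J$, to a discretization of it.}

\medskip\noindent
\textbf{Informal statement of Theorem~\ref{th-moment}.} \emph{Uniformly in $n$, the stationary state has one moment fewer than $Z$.}

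\section{Basic notation}
\label{sec-notation}

$\cm$ is the set of right-continuous proper distribution functions, with the topology of weak convergence; $\Rightarrow$ is convergence in distribution. For $f\in\cm$ we write $f^{-1}(\nu)=\inf\{x:f(x)\ge\nu\}$, $\langle f,h\rangle=\int h\,df$, $\Phi(f)=\int|x|\,df$, and $\bar f$ for the mean. The two centerings are
\[
\hat f=f(\cdot+f^{-1}(1/2)),\qquad \mathring f=f(\cdot+\bar f).
\]
The norm $\|f-\tilde f\|_1=\int|f-\tilde f|\,dx$ is the $W_1$-distance. A \emph{stationary distribution} always refers to the particle system modulo shifts. The corresponding random state, centered in the two ways, is denoted $\hat f^n_\infty$ and $\mathring f^n_\infty$. We use $\sgn(0)=0$.

Write $J*h=\E h(\cdot-Z)$ and $Dh=h-J*h$, so that \eqref{eq-mfm} reads $\partial_tf=-DH(f)$. For $g\ge0$ and $h$ of bounded variation, Fubini's theorem gives
\begin{equation}\label{eq-D}
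\int g\,|Dh|\,dx\le\int\Big(\E\int_y^{y+Z}g\Big)\,|dh(y)|,
\end{equation}
with equality for monotone $h$. For $f\in\cm$,
\begin{equation}\label{eq-flux}
0\le DH_n(f)\le Df,\qquad |DH_n(f)-DH(f)|\le\delta_nDf,\qquad \int DH(f)\,dx=v\,\E Z .
\end{equation}
We will also use Kato's inequality, which here is immediate:
\begin{equation}\label{eq-kato}
\varsigma\,Dh\ge D|h|\quad\text{whenever the function $\varsigma$ satisfies } |\varsigma|\le1,\ \varsigma h=|h| .
\end{equation}
Let $\alpha(y,y')=\int_0^1\eta(sy+(1-s)y')\,ds$. It is continuous, non-increasing in each argument, and $H(y)-H(y')=\alpha(y,y')(y-y')$. Let $U_k=\sum_{j=0}^kJ^{*j}$, and let $U=U_\infty$ be the renewal measure. Let $\Sigma$ be the set of finite sums of points in the support of $J$. Then $\Sigma-\Sigma$ is dense in $\R$ if $J$ is non-arithmetic, and equals $d\Z$ if $J$ has span $d$. Fix $z_0>0$ with $\pr\{Z>z_0\}>0$. Finally,
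\[
\psi_n(y)=\min\{y,\sqrt{y/n}\},\qquad y\ge0 .
\]
This function is increasing and concave, hence subadditive, and $\psi_n(ay)\le\sqrt a\,\psi_n(y)$ for $a\le1$.

\section{Formal statements of main results}
\label{sec-results}

\subsection{Limit of stationary distributions and rate of convergence}

For $\E Z^2<\infty$ define
\[
\tau(x)=\E[Z;\,Z>x],\qquad \epsilon_n=\int_0^\infty\min\Big\{\tau(x),\sqrt{\tau(x)/n}\Big\}\,dx .
\]
Since $\tau\le1$ and $\int_0^\infty\tau=\E Z^2\ge1$, we have $\epsilon_n\ge n^{-1/2}$ and $\epsilon_n\to0$.

\begin{thm}\label{th-rate}
Suppose $\E Z^2<\infty$ and $J$ is non-arithmetic. Let $\mathring\phi$ be the TWS with mean $0$. There are $0<c<C<\infty$, depending only on $J$ and $\eta$, such that for all large $n$
\[
c\,\epsilon_n\ \le\ \E\|\mathring f^n_\infty-\mathring\phi\|_1\ \le\ C(\epsilon_n+\delta_n).
\]
\end{thm}

Suppose $\delta_n=O(n^{-1/2})$, as in the original model of \cite{GMP,GSS}, where $\delta_n=O(1/n)$. Then the expected distance is of exact order $\epsilon_n$. This order is $n^{-1/2}$ if and only if $\int_0^\infty\sqrt\tau<\infty$, for example if $\E Z^{3+\chi}<\infty$. If $\pr\{Z>x\}\asymp x^{-a}$ for large $x$, it is $n^{-1/2}\log n$ for $a=3$ and $n^{-(a-2)/(a-1)}$ for $2<a<3$.

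\begin{thm}\label{th-limit}
(i) If $\E Z<\infty$, there is exactly one TWS $\hat\phi$ with $\hat\phi(0)=1/2$, and every TWS is a shift of it. It has a continuous positive density. For $p>0$, its $p$-th absolute moment is finite if and only if $\E Z^{p+1}<\infty$.

(ii) If $\E Z<\infty$ and $J$ is non-arithmetic, then $\sup_x|\hat f^n_\infty(x)-\hat\phi(x)|\to0$ in probability.

(iii) Let $\E Z<\infty$ and let $J$ have span $d$. For any choice of stationary distributions, the sequence $\hat f^n_\infty$ is tight, and each limit is a.s.\ of the form $\hat\phi\circ\Lambda$, with $\Lambda$ non-decreasing and $\Lambda(x+d)=\Lambda(x)+d$. If all distances between particles lie in $d\Z$, then
\[
\hat f^n_\infty\Rightarrow\hat\phi\big(d\lfloor\cdot/d\rfloor+\Theta\big),\qquad \Theta\text{ uniform on }[0,d].
\]

(iv) If $\E Z=\infty$, there is no TWS, and there is no stationary distribution for any $n\ge\bar n$.
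\end{thm}

Both assumptions of Theorem~\ref{th-rate} are thus necessary for convergence in $W_1$. If $\E Z^2=\infty$, no TWS has a finite mean. If $J$ is arithmetic, there are stationary states carried by a shifted lattice (see Theorem~\ref{th-moment}), and these stay away from the continuous distribution $\mathring\phi$.

\subsection{Uniform moment bound}

For $p\ge1$, call $\theta:\R\to[0,\infty)$ \emph{$p$-moderate} if it is even and continuous, $\theta(0)=0$, and $\theta(x)\le\theta(ax)\le a^p\theta(x)$ for $a\ge1$. Such a function satisfies
\begin{equation}\label{eq-tri}
\theta(x+y)\le2^p(\theta(x)+\theta(y)).
\end{equation}

\begin{thm}\label{th-moment}
Let $\E Z<\infty$ and $n\ge\bar n$. A stationary distribution exists. It is unique if $J$ is non-arithmetic; if $J$ has span $d$, there is one with all distances in $d\Z$. For every stationary distribution and every $p$-moderate $\theta$,
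\begin{equation}\label{eq-moment}
\E\langle\hat f^n_\infty,\theta\rangle\le C\,\E[Z\theta(Z)],
\end{equation}
where $C$ depends only on $p$ and $\gamma$.
\end{thm}

\section{Proof of Theorem~\ref{th-moment}}
\label{sec-moment}

The total jump rate $nv_n$ does not depend on the state. Hence the process and its jump chain, whose kernel we denote by $P$, have the same stationary distributions. The kernel $P$ is Feller, because sorting is continuous.

\subsection{Drift estimate}

Assume $\E[Z\theta(Z)]<\infty$. Let $g(x)=\int_0^{|x|}\theta$ and $V=n^{-2}\sum_{i<j}g(x_j-x_i)$. For each $\kappa>0$ there is $C=C(p,\kappa)$ such that
\[
g'(y)\le g'(x)+\kappa\theta(x)+C\theta(z)\qquad\text{for } x\le y\le x+z .
\]
Indeed, take a small $\varepsilon$. If $z\le\varepsilon|x|$, then $y$ has the sign of $x$ and $(1-\varepsilon)^p\theta(x)\le\theta(y)\le(1+\varepsilon)^p\theta(x)$. Otherwise both $\theta(x)$ and $\theta(y)$ are at most $(1+1/\varepsilon)^p\theta(z)$.

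Integrate this inequality over $y$, sum over pairs of particles, and use \eqref{eq-tri}. With $Q=\hat f^{-1}$ we get
\[
nv_n(PV-V)\le-\iint_{\nu<\nu'}[\eta_n(\nu)-\eta_n(\nu')]\,\theta(Q(\nu')-Q(\nu))\,d\nu\,d\nu'+2^{p+1}\kappa\langle\hat f,\theta\rangle+C\,\E[Z\theta(Z)].
\]
In the double integral keep only $\nu<1/2<\nu'$. There $Q(\nu)\le0\le Q(\nu')$, so
\[
\theta(Q(\nu')-Q(\nu))\ge\tfrac12[\theta(Q(\nu))+\theta(Q(\nu'))].
\]
Both $\theta(Q(\nu'))$ and $\int_0^{1/2}[\eta_n(\nu)-\eta_n(\nu')]\,d\nu$ are non-decreasing in $\nu'\in(1/2,1)$, and the average of the latter is $2H_n(1/2)-v_n\ge\gamma$. By Chebyshev's integral inequality, the integral of their product is at least $\gamma\int_{1/2}^1\theta(Q)$. The term with $\theta(Q(\nu))$ is symmetric. So the double integral is at least $(\gamma/2)\langle\hat f,\theta\rangle$. Choosing $2^{p+1}\kappa=\gamma/4$ and summing over $N$ steps, we obtain, from any initial state,
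\begin{equation}\label{eq-cesaro}
\frac1N\sum_{k<N}P^k\langle\hat f,\theta\rangle\le C\Big(\frac{nV}{N}+\E[Z\theta(Z)]\Big),\qquad C=C(p,\gamma).
\end{equation}

\subsection{Existence and the moment bound}

Take $\theta_R(x)=\min\{1,|x|/R\}$, which is $1$-moderate. For a fixed initial state, the right side of \eqref{eq-cesaro} tends to $0$ as $R\to\infty$, uniformly in $N$. Also $\langle\hat f,\theta_R\rangle\ge1/n$ if some particle is at distance at least $R$ from the median. So the Ces\`aro averages of the laws of the chain are tight, and any limit is stationary. In the arithmetic case, start with all particles at one point to keep the distances in $d\Z$.

For general $\theta$ and $M>0$, \eqref{eq-cesaro} gives
\[
\frac1N\sum_{k<N}P^k\min\{\langle\hat f,\theta\rangle,M\}\le\min\{CnV/N,M\}+C\,\E[Z\theta(Z)].
\]
Integrate against a stationary distribution, let $N\to\infty$, and then let $M\to\infty$. This proves \eqref{eq-moment}.

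\subsection{Uniqueness}

Let $J$ be non-arithmetic. Given two stationary distributions, drive two mean-centered copies $x,y$ by the same ranks and jump sizes. Ces\`aro averaging gives a stationary law of the pair with the given marginals. By the rearrangement inequality, sorting two vectors does not increase their Euclidean distance, and it strictly decreases it if they have a \emph{discordant} pair, $(x_i-x_j)(y_i-y_j)<0$. In stationarity, therefore, the distance is a.s.\ constant. By continuity, every jump of the leftmost particles, with size in the support of $J$, maps the support of the stationary law into itself and preserves the distance there.

Suppose this support contains $(x,y)$ with $x\ne y$. Label the particles by their initial ranks, and repeatedly move a label that is leftmost in both copies. The differences $y_i-x_i$ do not change, and the distance between the sorted vectors is preserved. So no discordant pair ever appears, and a common leftmost label always exists.

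Since the means are equal, there are $i,j$ with $y_j-y_i<x_j-x_i$. Choose $s,s'\in\Sigma$ with $s-s'$ strictly between these two numbers. Then
\[
x_i+s<x_j+s',\qquad y_i+s>y_j+s'.
\]
Let the successive jumps of $i$ be the summands of $s$, and those of $j$ the summands of $s'$. Let all other jumps have one fixed positive size in the support of $J$. By the displayed inequalities, neither $i$ nor $j$ can be leftmost in both copies after it has used up its summands. Every other label passes $x_i+s$ after finitely many moves. So the procedure cannot continue forever, a contradiction. Hence $x=y$ a.s. $\Box$

\section{Properties of mean-field models}
\label{sec-mfm}

The first lemma is a version of \cite[Theorem~3]{St2} with no condition on $J$.

\begin{lem}\label{lem-flow}
For each $f\in\cm$ there is a unique mean-field model $S_tf$ starting from $f$. It satisfies $\int(f-S_tf)\,dx=vt\,\E Z$, and $S_tf(x)<1$ for all $x$ and $t>0$. If $f^n_0\Rightarrow F$, then $f^n_t\Rightarrow S_tF$.
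\end{lem}

\begin{proof}
The map $\Psi f=f-H(f)+J*H(f)$ is Lipschitz in the sup-norm, and sends the closed convex set $\cm$ into itself. Equation \eqref{eq-mfm} is equivalent to $f_t=e^{-t}f+\int_0^te^{s-t}\Psi f_s\,ds$, so Picard iteration gives existence and uniqueness. In particular, $S_t$ is a semigroup commuting with shifts. The integral identity follows from \eqref{eq-flux}. If $S_tf(x)=1$ with $t>0$, then $S_sf(x)=1$ for $s\le t$. So $DH(S_tf)(x)=0$, and $S_tf(x-z_0)=1$. Iterating this contradicts $S_tf\in\cm$.

The value $f^n_t(x)$ drops by $1/n$ at rate $nDH_n(f^n_t)(x)$. Put $\lambda(x)=\E\int_0^tDf^n_s(x)\,ds\le t$. The martingale $M_s(x)=f^n_s(x)-f^n_0(x)+\int_0^sDH_n(f^n_r)(x)\,dr$ satisfies $\E|M_s|\le\min\{2\lambda,\sqrt{\lambda/n}\}$ for $s\le t$. Let $\omega>0$ be an integrable function with $\E\omega(\cdot+Z)\le2\omega$. Then $\int\omega|Dh|\le3\int\omega|h|$, so \eqref{eq-flux} and Gronwall's inequality give
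\begin{equation}\label{eq-gronwall}
\E\int\omega\,|f^n_t-S_tf^n_0|\,dx\le e^{3t}\int\omega\,[2\psi_n(\lambda)+\delta_n\lambda]\,dx .
\end{equation}
If $\E Z<\infty$, this also holds for $\omega\equiv1$, since the left side is then finite. Likewise $\int\omega|S_tf-S_t\tilde f|\le e^{3t}\int\omega|f-\tilde f|$. Now take $\omega(x)=\sum_{k\ge0}2^{-k}\E e^{-|x+Z_1+\dots+Z_k|}$. The metric $\int\omega|f-\tilde f|$ induces weak convergence on $\cm$, and the last claim follows.
\end{proof}

The next lemma is a quantitative form of the contraction property of \cite{GSS}.

\begin{lem}\label{lem-contract}
Let $f,\tilde f\in\cm$, $w=f-\tilde f\in L_1$, and $\tilde f(B)<1$. For every $k$,
\[
\|S_1f-S_1\tilde f\|_1\le\|w\|_1-c\int_{-\infty}^B\min\{U_k*w^+,U_k*w^-\}\,dx,\qquad c=\frac{2\,\alpha(1,\tilde f(B))^k}{e\,k!}>0 .
\]
\end{lem}

\begin{proof}
Let $a_t=\alpha(S_tf,S_t\tilde f)\in[0,1]$. The difference $S_tf-S_t\tilde f$ solves the linear equation $\partial_tu=-D(a_tu)$, which conserves $\int u$. In terms of $\tilde u=e^tu$ it reads $\partial_t\tilde u=(1-a_t)\tilde u+J*(a_t\tilde u)$, so its solution is a series of positive operators applied to the initial value. Let $u^\pm\ge0$ be the solutions at time $1$ that start from $w^\pm$. On $(-\infty,B]$ we have $a_t\ge a_*\doteq\alpha(1,\tilde f(B))$. Since $Z>0$, the series gives
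\[
u^\pm\ge e^{-1}\sum_j\frac{a_*^j}{j!}\,J^{*j}*w^\pm\quad\text{on }(-\infty,B].
\]
It remains to note that $\|u^+-u^-\|_1=\|w\|_1-2\int\min\{u^+,u^-\}$.
\end{proof}

\begin{lem}\label{lem-wave}
Let $\E Z=1$, and put $\bar J(x)=\pr\{Z>x\}\bI\{x\ge0\}$. Any TWS $\phi$ has speed $v$, is continuously differentiable with $\phi'>0$, and satisfies
\begin{equation}\label{eq-wave}
v\phi'=DH(\phi),\qquad v\phi=\bar J*H(\phi).
\end{equation}
Any two TWS are shifts of each other.
\end{lem}

\begin{proof}
The speed is given by Lemma~\ref{lem-flow}. Since $\phi(x-vt)$ is Lipschitz in $t$, $\phi$ is continuous, and \eqref{eq-mfm} gives the first equation. The second follows because $(\bar J*h)'=Dh$ for bounded continuous $h$. If $\phi'(x)=0$, then $\phi$ is constant on $[x-z_0,x]$. Iterating, $\phi(x)=0$, and then $v\phi'\le\phi$ forces $\phi\equiv0$. So $\phi'>0$.

Let $\phi,\tilde\phi$ be two TWS, shifted so that $w=\phi-\tilde\phi$ vanishes at $0$, and let $h=H(\phi)-H(\tilde\phi)$. By \eqref{eq-kato}, $v|w|'=\sgn(w)Dh\ge D|h|$ a.e. So $v|w|-\bar J*|h|$ is non-decreasing. It tends to $0$ at both $\pm\infty$, hence $v|w|=\bar J*|h|$. Now $w(x)=0$ implies $w=0$ on $[x-z_0,x]$, so $w=0$ on $(-\infty,0]$. For $x>0$ we get $v|w(x)|\le\int_0^x|w|$, and so $w\equiv0$.
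\end{proof}

\section{Proof of Theorem~\ref{th-limit}}
\label{sec-limit}

Two stationary solutions of \eqref{eq-mfm} could be at infinite $L_1$-distance when $\E Z^2=\infty$. We therefore compare a solution with its own time shift, which is always at a finite distance.

\subsection{Characterization of a limit of stationary distributions}

Let $\E Z=1$. By \eqref{eq-moment}, $\sup_{n\ge\bar n}\E\langle\hat f^n_\infty,\theta_R\rangle\to0$ as $R\to\infty$. So the sequence $\hat f^n_\infty$ is tight in $\cm$. Let $F$ be a subsequential limit. Note that $F(0-)\le1/2\le F(0)$.

Start the system from $\hat f^n_\infty$ and write $f^n_t=\hat f^n_t(\cdot-m_n)$. By Lemma~\ref{lem-flow}, $f^n_t\Rightarrow S_tF$, so the medians $m_n$ are tight. Along a further subsequence $(\hat f^n_t,m_n)\Rightarrow(F',m)$, where $F'$ has the law of $F$. Thus $S_tF$ has the law of $F'(\cdot-m)$, and
\begin{equation}\label{eq-inv}
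W(S_tF)\overset{d}{=}W(F)\quad\text{for every shift-invariant Borel function $W$ on $\cm$.}
\end{equation}
In particular, by Lemma~\ref{lem-flow}, a.s.\ $F(x)<1$ for all $x$.

Fix $h>0$ and take $W(f)=\|S_hf(\cdot+vh)-f\|_1$, which is at most $2vh$. Put $w=S_hF(\cdot+vh)-F$, so that $\int w=0$. Lemma~\ref{lem-contract} with $\tilde f=F$ gives $W(S_1F)\le W(F)$, and by \eqref{eq-inv} equality holds a.s. By the same lemma, with probability one,
\begin{equation}\label{eq-disjoint}
\min\{U_k*w^+,U_k*w^-\}=0\quad\text{a.e., for all }k .
\end{equation}
We claim that
\begin{equation}\label{eq-sign}
w(x)w(y)\ge0\quad\text{whenever $x-y$ is in the closure of }\Sigma-\Sigma .
\end{equation}
If not, by right-continuity we may assume that $w>0$ on $(x,x+\varepsilon)$ and $w<0$ on $(y,y+\varepsilon)$. Choose $s,s'\in\Sigma$ with $|x+s-y-s'|<\varepsilon$. For large $k$, $U_k*w^+>0$ on $(x+s,x+s+\varepsilon)$ and $U_k*w^->0$ on $(y+s',y+s'+\varepsilon)$. These intervals overlap, contrary to \eqref{eq-disjoint}.

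\subsection{Proof of (i)--(iii)}

\emph{Non-arithmetic case.} By \eqref{eq-sign} and $\int w=0$, we have $w\equiv0$. So a.s.\ $S_hF=F(\cdot-vh)$ for all rational $h>0$, and by continuity for all $h>0$. Hence a TWS exists, and $F=\hat\phi$ by Lemma~\ref{lem-wave}. Weak convergence to a continuous distribution function is uniform, which gives (ii).

\emph{Arithmetic case.} Take $h=d/v$. For every $f\in\cm$ and $x$, telescoping gives $\sum_{k\in\Z}DH(f)(x+kd)=v/d$. Therefore
\[
\sum_kw(x+kd)=\sum_k(S_hF-F)(x+kd+d)+\sum_k[F(x+kd+d)-F(x+kd)]=-\frac{hv}{d}+1=0 .
\]
With \eqref{eq-sign} this gives $w\equiv0$, and so $S_{t+h}F(\cdot+d)=S_tF$ for all $t\ge0$. Consequently, for each $x$ the formula
\[
\phi^x(kd-vt)=S_tF(x+kd),\qquad k\in\Z,\ t\ge0,
\]
consistently defines a continuous distribution function. It satisfies $v(\phi^x)'=DH(\phi^x)$, so it is a TWS. By Lemma~\ref{lem-wave}, $\phi^x=\hat\phi(\cdot+\Lambda(x))$, where $\Lambda=\hat\phi^{-1}\circ F$. Thus $\Lambda$ is non-decreasing, $\Lambda(x+d)=\Lambda(x)+d$, and $S_tF=\hat\phi(\Lambda-vt)$.

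If the distances lie in $d\Z$, then $F$ is carried by $d\Z$. So $\Lambda(x)=d\lfloor x/d\rfloor+\Theta$, and $F(0-)\le1/2\le F(0)$ gives $\Theta\in[0,d]$. Apply \eqref{eq-inv} with $W(f)$ equal to the common value modulo $d$ of the numbers $\hat\phi^{-1}(f(x))$, $x\in\R$ (and $W(f)=0$ if there is none). We find that the law of $\Theta-vt$ modulo $d$ does not depend on $t$. So $\Theta$ is uniform, and (iii) is proved.

\emph{Moments.} If $\E Z^{p+1}<\infty$, then \eqref{eq-moment} with $\theta=|x|^p$ and Fatou's lemma show that $F$ a.s.\ has a finite $p$-th moment. So does $\hat\phi$, since in the arithmetic case $\Lambda(x)-x$ is bounded. Conversely, by \eqref{eq-wave}, $\hat\phi$ is the law of a sum of two independent variables, one of which has density $\bar J$. If the sum has a finite $p$-th moment, then so does this summand, that is, $\E Z^{p+1}<\infty$. Together with Lemma~\ref{lem-wave}, this proves (i).

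\subsection{Proof of (iv)}

Let $\E Z=\infty$. A TWS of speed $c$ would have $\int(\phi-S_1\phi)=c<\infty$, contrary to Lemma~\ref{lem-flow}. Next, suppose a stationary distribution exists, and let $Y=x_n-x_1$. After a jump of size $Z$ the new value satisfies $Y'\ge|Y-Z|$. Hence
\[
\min\{Y',R\}\ge\min\{Y,R\}+\min\{Z,R\}-2\min\{Y,Z,R\}.
\]
Put $m(R)=\E\min\{Z,R\}$. Stationarity gives $1\le2\,\E[m(\min\{Y,R\})/m(R)]$. Since $m(R)\to\infty$, the right side tends to $0$ by dominated convergence, a contradiction. $\Box$

\section{Proof of Theorem~\ref{th-rate}}
\label{sec-rate}

In this section $n$ is large, $\phi=\mathring\phi$, and $f_t$ is the non-centered process $f^n_t$ started from $f_0=\mathring f^n_\infty$. Put
\[
w=f_0-\phi,\qquad \ce=\E\|w\|_1,\qquad r_n=\epsilon_n+\delta_n .
\]
Then $\int w=0$. Positive constants $c,C$ do not depend on $n$ and may change from line to line. By \eqref{eq-moment}, $\E\Phi(f_0)\le2\E\Phi(\hat f_0)\le C$, so $\ce\le C$.

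The mean $\bar f_t$ is a compound Poisson process, with rate $nv_n$ and jumps $Z/n$, independent of $f_0$. Let $\Delta_t=\bar f_t-vt$ and $u_t=f_t(\cdot+vt)$. Then
\begin{equation}\label{eq-delta}
\|u_t-\mathring f_t\|_1=|\Delta_t|,\qquad \E\Delta_t^2\le\E Z^2/n+\delta_n^2\le Cr_n^2\qquad(t\le1).
\end{equation}

\subsection{Informal intuition for the proof}

In one unit of time, noise adds at most $Cr_n$ to $\|w\|_1$ (Lemma~\ref{lem-noise}). The mean-field dynamics subtracts the overlap in Lemma~\ref{lem-contract}. So it suffices to show that this overlap is, on average, a fixed fraction of $\|w\|_1$. That could fail in two ways. The mass of $w$ could lie far out in the tails; this is excluded by Lemma~\ref{lem-tail}. Or, if $J$ is singular, $w$ could oscillate in a way that convolution with $J$ barely smooths. This is excluded by Lemma~\ref{lem-renewal}, which rests on the fact that the points visited by a particle form a renewal process, whatever the interaction.

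\subsection{The size of the noise}

Define
\[
T(x)=\E\big[Z\min\{1,(Z/x)^4\}\big],\qquad \sigma=\psi_n(T),\qquad q=\frac\sigma T=\min\{1,(nT)^{-1/2}\}=\min\Big\{1,\frac1{n\sigma}\Big\},
\]
with $T(0)=1$. The function $T$ is even, positive, continuous and non-increasing in $|x|$, and $T(ax)\ge a^{-4}T(x)$ for $a\ge1$. It follows that $\sigma$ is absolutely continuous, and that $q(x)\le q(ax)\le a^2q(x)$.

\begin{lem}\label{lem-noise}
For $t\le1$,
\begin{gather}
\int\sigma+\int(1+|x|)|\sigma'|\le C\epsilon_n,\label{eq-sigma}\\
\E\int(1+|x|)\,q\,(Df_t+Du_t)\,dx\le C\epsilon_n,\label{eq-q}\\
\E\|f_1-S_1f_0\|_1\le Cr_n .\label{eq-step}
\end{gather}
\end{lem}

\begin{proof}
For $x>0$ we have $\tau(x)\le T(x)\le\sum_{j\ge0}16^{-j}\tau(2^{-j-1}x)$. Hence $\int_0^\infty\sigma\le\sum_j4^{-j}2^{j+1}\epsilon_n=4\epsilon_n$. By monotonicity, $\int(1+|x|)|\sigma'|=2n^{-1/2}+\int\sigma$. This proves \eqref{eq-sigma}.

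The function $\theta(x)=|x|q(x)$ is $3$-moderate, and lies between $1$ and $3$ times the convex function $\int_0^{|x|}q$. Therefore
\[
\E[Z\theta(Z)]\le3\int_0^\infty q\tau\le3\int_0^\infty\sigma\le12\epsilon_n .
\]
Also $\theta(1)\le(nT(1))^{-1/2}\le C\epsilon_n$, and so $\E\theta(Z)\le C\epsilon_n$. By Jensen's inequality, the value of $\theta$ at the mean of $\hat f_0$ is at most $3\langle\hat f_0,\theta\rangle$. Thus \eqref{eq-tri} and \eqref{eq-moment} give $\E\langle f_0,\theta\rangle\le C\epsilon_n$.

Up to time $1$, a given particle moves by at most $\xi=Z_1+\dots+Z_N$, where $N$ is Poisson with mean $1$, and $\E\theta(\xi)\le\E N^4\,\E\theta(Z)$. So $\E\langle f_t,\theta\rangle+\E\langle u_t,\theta\rangle\le C\epsilon_n$. Now \eqref{eq-q} follows from \eqref{eq-D}, because
\[
(1+|x|)q(x)\le\theta(1)+2\theta(x),\qquad \E\int_y^{y+Z}\theta\le8\theta(y)+8\E[Z\theta(Z)].
\]
Finally, concavity gives $\psi_n(\lambda)\le\sigma+q\lambda$ for all $\lambda\ge0$. So \eqref{eq-step} follows from \eqref{eq-gronwall} with $\omega\equiv1$, together with \eqref{eq-sigma} and \eqref{eq-q}.
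\end{proof}

\subsection{The tails}

\begin{lem}\label{lem-tail}
For every $\kappa>0$ there are $L$ and $C$ such that $\E\int_{|x|>L}|w|\le\kappa\ce+Cr_n$.
\end{lem}

\begin{proof}
For $K\ge1$ let $\chi(x)=\sgn(x)\min\{1,|x|/K\}$ and
\[
I(f)=\int\chi\,\big[v|f-\phi|-|H(f)-H(\phi)|\big]\,dx=\int\chi\,[v-\alpha(f,\phi)]\,|f-\phi|\,dx .
\]
The expression in the first brackets is $2$-Lipschitz in each of $f(x)$ and $\phi(x)$. We prove two estimates. First,
\begin{equation}\label{eq-Iup}
\E I(f_0)\le\frac{\E Z^2}{2K}\,\ce+Cr_n .
\end{equation}
Second, given $\kappa'>0$, for every large $K$ there is $L$ such that, for all $f\in\cm$ with mean $0$,
\begin{equation}\label{eq-Ilow}
I(f)\ge\frac\gamma2\int_{|x|>L}|f-\phi|-\kappa'\|f-\phi\|_1 .
\end{equation}
Together they imply the lemma.

\emph{Proof of \eqref{eq-Iup}.} We compare $u_t$ with the functions $\phi_a=\phi+a\sigma$, $a\in[0,1]$, extending $\eta$ by $0$ beyond $1$. These are approximate waves. Indeed, let $b=H(\phi_a)-H(\phi)$. Then $0\le b\le\sigma$, and $b'\le|\sigma'|$ because $\eta$ is non-increasing. So $|b'|\le2|\sigma'|-b'$. Integration by parts gives $-\int(1+|x|)b'\le\int\sigma$, as $|x|\sigma(x)\to0$. Hence $\int(1+|x|)|b'|\le C\epsilon_n$. By \eqref{eq-D} and \eqref{eq-sigma}, the residual $e_a=v\phi_a'-DH(\phi_a)=va\sigma'-Db$ satisfies
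\begin{equation}\label{eq-resid}
\int|x|\,|e_a|\,dx\le C\epsilon_n .
\end{equation}

For $M\ge K$, let $g$ be the even function with $g(0)=0$ and $g'(x)=\min\{x/K,\,1,\,(2-x/M)^+\}$ for $x\ge0$. It is bounded, $0\le g\le|x|$, and $g'$ is $(1/K)$-Lipschitz. Let
\[
V(u)=\int_0^1da\int g\,|u-\phi_a|\,dx .
\]
Since $\mathring f_1$ has the law of $u_0$,
\begin{equation}\label{eq-Vstat}
|\E V(u_1)-\E V(u_0)|\le\E\int|x|\,|u_1-\mathring f_1|\le\E\big[|\Delta_1|(\Phi(u_1)+|\Delta_1|)\big]\le Cr_n .
\end{equation}
The last step uses $\Phi(u_1)\le\Phi(f_0)+2+|\Delta_1|$, the independence of $\Delta_1$ and $f_0$, and \eqref{eq-delta}.

Apply Dynkin's formula to $g(x-vt)|f_t(x)-\phi_a(x-vt)|$ for fixed $x$ and $a$, and integrate over both. For the jumps use $n(|y-1/n|-|y|)\le-\sgn(y)+2\,\bI\{|y|\le1/n\}$. With $u=u_t$ and $\varsigma=\sgn(u-\phi_a)$, the drift of $V(u_t)$ is at most
\[
\int_0^1da\int\Big(-vg'|u-\phi_a|+g\varsigma\,[v\phi_a'-DH_n(u)]+2g\,\bI\{|u-\phi_a|\le1/n\}\,Du\Big)dx .
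\]
The integral of the indicator over $a$ is at most $2q$; this is the reason for averaging over $a$. By \eqref{eq-q}, the last term therefore contributes at most $C\epsilon_n$ in expectation. For the middle term put $h=|H(u)-H(\phi_a)|$. By \eqref{eq-flux} and \eqref{eq-kato},
\[
\varsigma\,[v\phi_a'-DH_n(u)]\le|e_a|+\delta_nDu-Dh .
\]
The first two summands contribute at most $Cr_n$ in expectation, by \eqref{eq-resid} and $\int|x|Du\le\Phi(u)+\E Z^2$. For the third,
\[
-\int g\,Dh=\int[\E g(\cdot+Z)-g]\,h\le\int g'h+\frac{\E Z^2}{2K}\|u-\phi_a\|_1 .
\]
Now replace $\phi_a$ by $\phi$ and $u_t$ by $\mathring f_t$. By \eqref{eq-sigma} and \eqref{eq-delta}, this costs at most $Cr_n$. Integrating over $t\in[0,1]$ and using \eqref{eq-Vstat}, we obtain \eqref{eq-Iup} with $g'$ in place of $\chi$, and with $C$ independent of $M$. Let $M\to\infty$.

\emph{Proof of \eqref{eq-Ilow}.} We have $\alpha(1,\phi)\le\alpha(f,\phi)\le\alpha(0,\phi)$. The upper bound tends to $v$ as $x\to\infty$, and the lower bound tends to $v$ as $x\to-\infty$. Since $|\chi|\le|x|/K$, for large $K$ we get $\chi[v-\alpha(f,\phi)]\ge-\kappa'$ for all $x$ and $f$.

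Next, $\alpha(1/2,1)=v-2\gamma$ and $\alpha(1/2,0)=v+2\gamma$. So if $L\ge K$ is large and the median of $f$ lies in $[-L,L]$, then $\chi[v-\alpha(f,\phi)]\ge\gamma$ for $|x|>L$, and \eqref{eq-Ilow} follows.

If the median lies outside $[-L,L]$, then $\Phi(\hat f)>L$, because $f$ has mean $0$. Replace $\phi$ by $\bI\{x\ge0\}$ in $I(f)$, at a cost of at most $2\Phi(\phi)$. By concavity $H(y)-vy\ge2\gamma\min\{y,1-y\}$, so
\[
I(f)\ge\int|\chi|\,[H(f)-vf]\,dx-2\Phi(\phi)\ge2\gamma\Phi(\hat f)-2K-2\Phi(\phi).
\]
On the other hand, $\|f-\phi\|_1\le2\Phi(\hat f)+\Phi(\phi)$. For large $L$ this gives $I(f)\ge(\gamma/2)\|f-\phi\|_1$.
\end{proof}

\subsection{Local oscillations}

We use two facts from renewal theory \cite[Chapter~V]{Asm}. Every interval of length at most $1$ has $U$-measure at most $U_*\doteq U([0,1])\in[1,\infty)$. And, since $J$ is non-arithmetic with mean $1$, $U((x,x+s])\to s$ as $x\to\infty$ (Blackwell's theorem). Write $\nabla_sh=h(\cdot+s)-h$.

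\begin{lem}\label{lem-renewal}
For all $B\in\R$ and $s\in[0,1]$, with $C$ independent of $B$ and $s$,
\[
\E\int_B^{B+1}|U*\nabla_sw|\le\frac8v\,\E\int_{B-1}^\infty|w|+Cr_n .
\]
\end{lem}

\begin{proof}
Let $f_{(k)}$ be the state after $k$ jumps. Let the next jump start from $Y_k$ and have size $Z_{k+1}$, and let $y_k=(Z_1+\dots+Z_k)/n$ be the mean of $f_{(k)}$. Each $\mathring f_{(k)}$ has the law of $f_0$ and is independent of $Z_{k+1}$.

\emph{Step 1: a martingale.} Fix $x$. Let $p(y)=U((x-y,x+s-y])\in[0,U_*]$ and $\iota(y)=\bI\{x<y\le x+s\}$. The renewal equation gives $\E p(y+Z)=p(y)-\iota(y)$. Put
\[
A_k(x)=\langle f_{(k)},p\rangle=U*\nabla_sf_{(k)}(x),\qquad h_k(x)=\nabla_sH_n(f_{(k)})(x)/v_n .
\]
Given the past, $h_k$ is the conditional expectation of $\iota(Y_k)$. Therefore
\[
M_k=A_k-A_0+\frac1n\sum_{j<k}h_jZ_{j+1}=\frac1n\sum_{j<k}\big[p(Y_j+Z_{j+1})-p(Y_j)+h_jZ_{j+1}\big]
\]
is a martingale. In particular, $\sum_j\E h_j\le nU_*$. We also have
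\[
\E(p(y+Z)-p(y))^2=\E p^2(y+Z)-p^2(y)+2p(y)\iota(y),
\]
and the sum of $p^2(Y_j+Z_{j+1})-p^2(Y_j)$ over $j<k$ telescopes to at most $nU_*^2$. Hence $\E M_k^2\le(2/n)(3U_*^2+U_*\E Z^2)$ for all $k$. By Doob's inequality, $M^*(x)=\sup_k|M_k(x)|$ satisfies $\E M^*(x)\le Cn^{-1/2}$.

\emph{Step 2: comparison with the wave.} Let $\beta=\nabla_sH(\phi)/v$. Since $U*\bar J=\bI\{x\ge0\}$, equation \eqref{eq-wave} gives $U*\nabla_s\phi(x)=\int_{-\infty}^x\beta$. Put $X_k(x)=A_k(x)-U*\nabla_s\phi(x-y_k)$. Then $|X_k|\le U_*$, the function $X_k(\cdot+y_k)$ has the law of $X_0=U*\nabla_sw$, and
\[
X_k(x)=X_0(x)+M_k(x)-\sum_{j<k}\int_{y_j}^{y_{j+1}}[h_j(x)-\beta(x-y)]\,dy .
\]
Fix $b\in\R$. Use this identity for $x\in[b+y_k,b+y_{k+1})$, except that for $x>b+N/n$ use $|X_k|\le U_*$. Summing over $k<N$ gives
\begin{multline*}
\sum_{k<N}\int_{b+y_k}^{b+y_{k+1}}|X_k|\,dx\le U_*(y_N-N/n)^++\int_b^{b+N/n}(|X_0|+M^*)\,dx\\
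+\sum_{j<N}\int_{y_j}^{y_{j+1}}dy\int_{b+y_j}^\infty|h_j(x)-\beta(x-y)|\,dx .
\end{multline*}
Take expectations, divide by $N/n$, and let $N\to\infty$ with $n$ fixed. The first term on the right vanishes by the law of large numbers. The term with $X_0$ vanishes because $\E|X_0(x)|\to0$ as $x\to\infty$, by Blackwell's theorem and dominated convergence. Within each of the two sums, all terms have the same expectation. So, with $Z$ independent of $f_0$,
\[
n\,\E\int_b^{b+Z/n}|X_0|\le Cn^{-1/2}+n\,\E\int_0^{Z/n}dy\int_b^\infty|h_0(x)-\beta(x-y)|\,dx .
\]
We have $\|\beta(\cdot-y)-\beta\|_1\le2y$ and $|h_0-\nabla_sH(f_0)/v|\le C\delta_n\nabla_sf_0$. So the inner integral is at most $2y+C\delta_n+(2/v)\int_b^\infty|w|$, and
\[
n\,\E\int_b^{b+Z/n}|X_0|\le\frac2v\,\E\int_b^\infty|w|+Cr_n .
\]
Integrate over $b\in[B-1,B+1]$. The left side becomes at least $\E\min\{n,Z\}\cdot\E\int_B^{B+1}|X_0|$, and $\E\min\{n,Z\}\ge1/2$ for large $n$.
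\end{proof}

\subsection{Completion of the proof of the upper bound}

Fix $\kappa$ with $\kappa(4+4U_*+8/v)=1/2$, and take $L$ from Lemma~\ref{lem-tail}. Choose $B\ge L+1$ such that $|U((x,x+1])-1|\le\kappa$ for $x\ge B-L$. Then choose $k$ such that $(U-U_k)([0,B+L+1])\le\kappa$. None of these choices depends on $n$. Put $\zeta=\kappa\|w\|_1+U_*\int_{|x|>L}|w|$.

For $h\in L_1$ we have $\int_x^{x+1}U*h=\int h(y)\,U((x-y,x+1-y])\,dy$, and similarly for $U-U_k$. Since $\int w=0$, it follows that
\[
\int_B^{B+1}U*|w|\ge\|w\|_1-\zeta,\qquad \int_B^{B+1}(U-U_k)*|w|\le\zeta,\qquad \Big|\int_x^{x+1}U*w\Big|\le\zeta\quad(x\ge B).
\]
The third bound gives $|U*w(x)|\le\zeta+\int_0^1|U*\nabla_sw(x)|\,ds$ for a.e.\ $x\ge B$. Moreover,
\[
2\min\{U_k*w^+,U_k*w^-\}=U_k*|w|-|U_k*w|\ge U*|w|-|U*w|-2(U-U_k)*|w| .
\]
Integrating, and applying Lemmas~\ref{lem-tail} and~\ref{lem-renewal}, we obtain
\[
2\,\E\int_B^{B+1}\min\{U_k*w^+,U_k*w^-\}\ge\ce-4\E\zeta-\frac8v\,\E\int_L^\infty|w|-Cr_n\ge\frac\ce2-Cr_n .
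\]
Lemma~\ref{lem-contract}, with $\tilde f=\phi$ and $B+1$ in place of $B$, now gives $\E\|S_1f_0-S_1\phi\|_1\le(1-c)\ce+Cr_n$. By stationarity, \eqref{eq-delta} and \eqref{eq-step},
\[
\ce=\E\|\mathring f_1-\phi\|_1\le\E|\Delta_1|+\E\|f_1-S_1f_0\|_1+\E\|S_1f_0-S_1\phi\|_1\le(1-c)\ce+Cr_n .
\]
Since $\ce<\infty$, we conclude that $\ce\le Cr_n$. $\Box$

\subsection{The lower bound}

Take a non-decreasing $C^2$ function $h$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $h'\le2$ everywhere and $h'\ge1$ on $[4/3,5/3]$. For $R\in\{1,2,4,\dots\}$ put $h_R=Rh(\cdot/R)$. Then $\sum_R(|h_R'|+R|h_R''|)\le C$ pointwise. For the ordered mean-centered state $x$, let $G_R(x)=n^{-1}\sum_jh_R(x_j)$. The drift of $G_R$ is
\[
b_R(x)=\frac1n\sum_{\ell,j}\eta_n(\ell/n)\,\E\Big[h_R\big(x_j+Z(\bI\{j=\ell\}-1/n)\big)-h_R(x_j)\Big].
\]
For each $j$ we have $\sum_R(|\partial_jG_R|+R|\partial_jb_R|)\le C/n$. So for two states $x,x'$, with empirical distributions $f,f'$,
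\[
\sum_R\big(|G_R(x)-G_R(x')|+R|b_R(x)-b_R(x')|\big)\le\frac Cn\sum_j|x_j-x_j'|=C\|f-f'\|_1 .
\]
Apply this to two independent stationary states. Since $\E b_R=0$, we get $\sum_R(\E|G_R-\E G_R|+R\,\E|b_R|)\le C\ce$. Hence the martingales $M^R_t=G_R(\mathring f_t)-G_R(f_0)-\int_0^tb_R(\mathring f_s)\,ds$ satisfy
\begin{equation}\label{eq-low1}
\sum_R\E|M^R_R|\le C\ce .
\end{equation}

To bound these terms from below we use Burkholder's weak-type inequality \cite{Bur}: a martingale $M$ with $M_0=0$ and quadratic variation $[M]$ satisfies $a\,\pr\{[M]_t\ge a^2\}\le3\E|M_t|$ for $a>0$. (It passes from discrete to continuous time by refining partitions.)

Let $\mathcal I$ be an interval, and $\lambda=nR\,\pr\{Z\in\mathcal I\}$. Call a jump \emph{effective} if its size is in $\mathcal I$ and it changes $G_R$ by at least $cR/n$ in absolute value. Suppose that the number $N$ of effective jumps during $[0,R]$ has $\E N\ge c\lambda$. Since $N$ is bounded by a Poisson variable of mean at most $\lambda$, we have $\E N^2\le\lambda+\lambda^2$. By the Paley--Zygmund inequality, $N\ge c\max\{1,\lambda\}$ with probability at least $c\min\{1,\lambda\}$. Burkholder's inequality then gives
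\begin{equation}\label{eq-low2}
\E|M^R_R|\ge c\,\frac Rn\min\{\lambda,\sqrt\lambda\}=cR\,\psi_n(R\,\pr\{Z\in\mathcal I\}).
\end{equation}
We check the supposition in two cases.

\emph{Large $R$, with $\mathcal I=(4R,8R]$.} Since $\E\Phi(f_0)\le C$, there is a power of two $R_0\ge2$ with the following property. For $R\ge R_0$, with probability at least $1/2$, the fraction of particles outside $[-R,R]$ is at most $\min\{1/32,v/4\}$. In such a state, the particles in $[-R,R]$ jump at total rate at least $nv/4$. If one of them makes a jump with size in $\mathcal I$, its contribution to $G_R$ rises by $R/n$. Re-centering lowers the contribution of the others by at most $(1/32)(16R/n)$. So the jump is effective, and \eqref{eq-low2} holds uniformly in $R\ge R_0$.

\emph{$R=1$, with $\mathcal I=[z_1,2z_1]$ of positive $J$-measure.} By the upper bound and $\phi'>0$, with probability at least $1/2$ each of $(-\infty,-2z_1]$ and $[3/2,5/3]$ contains at least $cn$ particles. Those in the first set jump at total rate at least $nH_n(c)\ge cnv_n$. After such a jump with size in $\mathcal I$, the jumping particle is still where $h=0$, while re-centering lowers $G_1$ by at least $cz_1/n$. So \eqref{eq-low2} gives $\E|M^1_1|\ge cn^{-1/2}$.

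Put $\pi_R=R\,\pr\{4R<Z\le8R\}$. For $x\in[4R,8R)$ we have $\tau(x)\le8\sum_{R'\ge R}\pi_{R'}$. By subadditivity of $\psi_n$,
\[
\epsilon_n\le4R_0n^{-1/2}+\sum_{R\ge R_0}32R\sum_{R'\ge R}\psi_n(\pi_{R'})\le4R_0n^{-1/2}+64\sum_{R\ge R_0}R\,\psi_n(\pi_R).
\]
By \eqref{eq-low2} and \eqref{eq-low1}, the right side is at most $C\ce$. $\Box$

\section{Discussion}
\label{sec-discuss}

For this model, the interchange of the limits $t\to\infty$ and $n\to\infty$ studied in \cite{St2} involves three thresholds. A finite first moment of $Z$ keeps the particles together and produces a wave. A finite second moment gives the wave a mean and, for non-arithmetic $Z$, gives convergence in $W_1$. The condition $\int_0^\infty\sqrt\tau<\infty$, which is close to a finite third moment, gives the rate $n^{-1/2}$. Smoothness of $J$ plays no role, even in the order of the error.

Some questions remain. We give no rate in Theorem~\ref{th-limit}(ii) when $\E Z^2=\infty$. The constants in Theorem~\ref{th-rate} are not explicit, since they depend on the speed of convergence in Blackwell's theorem, and the two bounds need not match when $\delta_n$ is much larger than $\epsilon_n$. It is also natural to expect a central limit theorem for $\sqrt n(\mathring f^n_\infty-\mathring\phi)$ when $\int_0^\infty\sqrt\tau<\infty$ and $\delta_n=o(n^{-1/2})$. We have not proved one.

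\end{document}
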